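\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Compactness via cell decompositions]{Compactness for surfaces of bounded\\ mean curvature via cell decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Gadgil and Seshadri, a sequence of closed surfaces of
fixed genus, bounded area and bounded mean curvature in a closed
Riemannian manifold has a subsequence that converges uniformly once it
is suitably parametrised. We give a short, elementary proof, based on
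the monotonicity formula, Euler's formula and the pigeonhole
principle.

The argument also recovers their diameter bound and the convergence of
the intrinsic distances to a pseudo-metric of fractal dimension two. It
shows in addition that this pseudo-metric has Hausdorff dimension two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}

\section{Introduction}

Surfaces of bounded mean curvature and area can degenerate: necks may
pinch and handles may shrink to points. S.~Gadgil and
H.~Seshadri~\cite{gs} showed that, for a fixed genus, they are
nevertheless precompact in a $C^0$ sense. In this paper we prove their
theorem by an argument in which the degenerations never have to be
located or analysed.

Fix a closed Riemannian $n$-manifold $(M,g)$, an integer $m\geq 0$ and
numbers $H_0\geq 0$ and $A_0>0$. Call a closed, connected, orientable
surface in $M$ \emph{admissible} if
\begin{enumerate}
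\item its mean curvature vector $H$ satisfies $|H|\leq H_0$, and
\item its area is at most $A_0$.
\end{enumerate}
Let $F_j$ be a sequence of admissible surfaces of genus $m$, with
inclusions $i_j:F_j\to M$, and fix a closed orientable surface $F$ of
the same genus. The main theorem of~\cite{gs} is as follows.

\begin{theorem}[Gadgil--Seshadri]\label{mai}
Along a subsequence, one can find homeomorphisms $\varphi_j:F_j\to F$
for which the maps $i_j\circ\varphi_j^{-1}$ converge uniformly to a
continuous map $i:F\to M$.
\end{theorem}

The two other theorems of~\cite{gs} need little extra work. Write
$d_j$ for the intrinsic distance of $F_j$, carried over to $F$ by
$\varphi_j$.

\begin{theorem}\label{dim}
In Theorem~\ref{mai} one can also arrange that the $d_j$ converge
uniformly to a continuous pseudo-metric $d$ on $F$, with respect to
which $i$ is $1$-Lipschitz. The fractal (box-counting) dimension and
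the Hausdorff dimension of $(F,d)$ are both equal to $2$.
\end{theorem}

The value of the Hausdorff dimension was left open
in~\cite[Section~10]{gs}.

\begin{theorem}\label{diam}
The intrinsic diameter of an admissible surface of any genus is at most
a constant $D=D(M,g,H_0,A_0)$.
\end{theorem}
\begin{proof}
Let $r_0$ be the constant of Lemma~\ref{monot}. A minimising geodesic of
length $L$ contains more than $L/r_0$ points at mutual distances at
least $r_0$. By Corollary~\ref{sep}, $L\leq 4A_0/r_0$.
\end{proof}

The original proof of Theorem~\ref{mai} follows Gromov's treatment of
$J$-holomorphic curves. It uses uniformisation, Bers--Mumford
compactness, the Hoffman--Spruck inequality, extremal length, a Schwarz
lemma and a lifting lemma for the exponential map. Later work under
integral curvature bounds is also conformal in nature. J.~Chen and
Y.~Li~\cite{cl} prove bubble tree convergence for surfaces of fixed
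genus with bounded area and Willmore energy. For spheres of bounded area
and total curvature, A.~Mondino and T.~Rivi\`ere~\cite{mr} obtain
uniform convergence after reparametrisation. These two papers also
describe the limit as a union of branched immersions, which we do not
attempt.

On the intrinsic side, Gromov--Hausdorff limits of surfaces were
described by T.~Shioya~\cite{sh} under a bound on total absolute
curvature, and by T.~Dott~\cite{do} in general, extending Whyburn's work
on spheres. Theorem~\ref{diam} also follows, through the Nash embedding
theorem, from an inequality of P.~Topping~\cite{to}.

The ingredients of our proof are all familiar. The monotonicity
argument is the classical one (see~\cite[\S 17]{si}), applied to
intrinsic balls, and it is used to bound the size of a net just as
in~\cite{gs}. Sorting a family into finitely many combinatorial types
is the idea behind J.~Cheeger's finiteness theorem~\cite{ch} and
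J.~Langer's compactness theorem~\cite{la}, where the pieces are charts
of controlled geometry. Our pieces are a discrete version of Voronoi
cells; for related approximations of a Riemannian surface by an embedded
graph, see~\cite{bo,gv}. The last step is the usual proof of completeness
for M.~Fr\'echet's distance between surfaces~\cite{fr}. What we add is
the observation that these ingredients suffice, since in dimension two
nothing about the pieces needs to be controlled except their number and
their diameter.

\subsection*{Outline of the proof of Theorem~\ref{mai}}
Fix $\ep>0$. By monotonicity, $\ep$-separated subsets of $F_j$ have
bounded size (Section~\ref{S:monot}). Growing a forest of shortest paths
from such a set, we cut $F_j$ into a bounded number of polygons of
diameter at most $4\ep$. Euler's formula then bounds the number of their
sides (Section~\ref{S:cut}). A polygon may be glued to itself, and for
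this reason thin necks and small handles need no special treatment.

Infinitely many of the $F_j$ are therefore glued in the same pattern,
with corresponding polygons at nearly the same place in $M$. Any two of
these are related by a homeomorphism that moves points by at most
$9\ep$. Composing such homeomorphisms for a summable sequence of values
of $\ep$ gives a Cauchy sequence of parametrisations
(Section~\ref{S:proof}). The decompositions used for different values of
$\ep$ need not be related to one another.

\subsection*{A word on notation}
Throughout, $X$ is a closed, connected Riemannian surface. Its intrinsic
distance is $d_X$ and its open balls are $B(p,r)$. Diameters of subsets
of $X$ refer to $d_X$. A subset is \emph{$\ep$-separated} if any two of
its points are at distance at least $\ep$. Surfaces $X\subset M$ carry
the induced metric, so that $d_M\leq d_X$, and $H$ is the trace of the
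second fundamental form.

\tableofcontents

\section{Preliminaries}\label{S:prel}

We collect the elementary surface topology that we need. Apart from the
existence of smooth triangulations~\cite{wh}, it is the cutting and
pasting used in the classification of surfaces; see~\cite{st}
or~\cite{mt}.

\subsection{Triangulations}\label{S:tri}
The surface $X$ has a smooth triangulation, and by subdivision its
triangles can be made as small as we wish. Two distinct vertices at
distance less than $\ep$ are joined by an embedded piecewise linear arc
of length less than $\ep$. Indeed, perturb a shortest path so that it
meets the edges finitely often, replace each of the resulting pieces by
a fine inscribed polygonal path in its triangle, and delete any loops.

\subsection{Cell decompositions}\label{S:cell}
A \emph{polygon} is a closed disc whose boundary is divided into
finitely many sides (one or more). A \emph{cell decomposition} of $X$
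presents $X$ as a finite collection of polygons with their sides glued
in pairs. Two sides of the same polygon may be paired. The images in $X$
of the corners, sides and polygons are the \emph{vertices}, \emph{edges}
and \emph{faces}. Thus the faces are closed sets covering $X$. The
vertices and edges form a connected graph, possibly with loops and
multiple edges. Each of the following moves yields another cell
decomposition.

\begin{enumerate}
\item[(a)] Cut a polygon in two along an arc through its interior
joining two boundary points. The ends of the arc become vertices.
\item[(b)] Erase an edge that has different faces on its two sides. Two
polygons glued along one side form a polygon, so these faces are
replaced by their union.
\item[(c)] Erase a vertex of degree one together with its edge, or erase
a vertex of degree two and join its two edges into one. As subsets of
$X$, the faces do not change.
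\end{enumerate}
Moves (b) and (c) are made only when there are at least two edges, so
that an edge remains.

Every cell decomposition has a \emph{dual}. Join the centre of each
polygon to the midpoints of its sides, cutting it into one piece for
each corner. The pieces around a vertex $v$ fit together into a polygon
$P(v)$, and these polygons give the faces of the dual. Each edge $vw$ is
crossed by exactly one dual edge, along which $P(v)$ is glued to $P(w)$.
Every point of the face $P(v)$ lies in an original face containing $v$.

\subsection{Gluing patterns}
Number the polygons of a cell decomposition, and number the sides of
each in cyclic order. The \emph{pattern} of the decomposition is the
list of which sides are paired, and in which direction. Only finitely
many patterns have a given number of edges.

\begin{lemma}\label{pattern}
If cell decompositions of $X$ and $X'$ have the same pattern, then some
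homeomorphism $X\to X'$ takes each face onto the face with the same
number.
\end{lemma}
\begin{proof}
For each pair of glued sides of $X$, choose a direction-preserving
homeomorphism from one of them to the corresponding side of $X'$, and
transfer it to the other by the gluing maps. This gives homeomorphisms
between the boundaries of corresponding polygons that commute with the
gluings. Extend them radially over the polygons and pass to the
quotients.
\end{proof}

\section{Monotonicity and separated sets}\label{S:monot}

The bound on mean curvature enters only through the following lemma.

\begin{lemma}\label{monot}
There is $r_0=r_0(M,g,H_0)>0$ such that, for every admissible surface
$X$, every $p\in X$ and $0<r\leq r_0$,
$$r^2\leq \Area B(p,r)\leq C_0r^2,\qquad\text{where } C_0=3A_0/r_0^2.$$
\end{lemma}
\begin{proof}
Let $\rho=d_M(p,\cdot)$ and $u=\rho^2/2$. The function $d_M^2$ is smooth
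near the diagonal and $\Hess u=g$ at $p$. As $M$ is compact, there are
$r_1,\Lambda>0$, independent of $p$, such that $u$ is smooth and
$\Hess u\geq(1-\Lambda\rho)g$ wherever $\rho\leq r_1$. Put
$C=2\Lambda+H_0$ and $r_0=\min\{r_1,1/C\}$.

Let $\sigma=d_X(p,\cdot)$, so that $\rho\leq\sigma$ on $X$. Where
$\sigma\leq r_0$ we have $|\nabla^X u|\leq\sigma$ and
$$\Delta_X u=\tr_{TX}\Hess u+\langle H,\nabla^M u\rangle
\geq 2-C\sigma>0.$$
Write $V(r)=\Area B(p,r)$. For $0<r<s\leq r_0$, let $\eta$ be the
Lipschitz function on $X$ that equals $1$ where $\sigma\leq r$, equals
$0$ where $\sigma\geq s$, and equals $(s-\sigma)/(s-r)$ in between.
Integration by parts gives
$$(2-Cr)V(r)\leq\int_X\eta\,\Delta_Xu
=-\int_X\langle\nabla^X\eta,\nabla^Xu\rangle
\leq s\,\frac{V(s)-V(r)}{s-r}.$$
Letting $s\to r$, we get $(\log V)'(r)\geq 2/r-C$ for almost every $r$.
Since $\log V$ is non-decreasing, its increment over an interval is at
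least the integral of its derivative. Hence $e^{Cr}V(r)/r^2$ is
non-decreasing on $(0,r_0]$. It tends to $\pi$ as $r\to0$ and is at most
$eA_0/r_0^2$ at $r_0$. Both bounds follow, because
$1\leq e^{Cr}\leq e<3<\pi$.
\end{proof}

\begin{corollary}\label{sep}
For $0<\ep\leq r_0$, an $\ep$-separated subset of an admissible surface
has at most $4A_0/\ep^2$ points.
\end{corollary}
\begin{proof}
The balls of radius $\ep/2$ about its points are disjoint, and each has
area at least $\ep^2/4$.
\end{proof}

\section{Cutting into small polygons}\label{S:cut}

The next lemma is the heart of the proof. It involves neither curvature
nor the ambient manifold.

\begin{lemma}\label{cut}
Suppose that every $\ep$-separated subset of $X$ has at most $N$ points.
Then $X$ has a cell decomposition with at most $\max\{1,3(N-\chi(X))\}$
edges in which every face has diameter at most $4\ep$.
\end{lemma}
\begin{proof}
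\emph{Step 1: short paths.} Triangulate $X$ by triangles of diameter
less than $\ep$, and let $S$ be a maximal $\ep$-separated set of
vertices. Then $|S|\leq N$, and each of the other vertices can be joined
to $S$ by an embedded piecewise linear arc of length less than $\ep$.
Add these arcs to the triangulation one at a time. Each consists of
finitely many subarcs that either run along existing edges or cut across
a face, as in move~(a). We obtain a cell decomposition whose faces still
have diameter less than $\ep$. All its new vertices lie on the added
arcs. So every vertex is joined to $S$ by an edge path of length less
than $\ep$.

\emph{Step 2: few faces.} For each vertex $v\notin S$, choose the first
edge of a shortest edge path from $v$ to $S$, lengths being measured in
$X$. As we follow chosen edges, the distance to $S$ within the graph
drops by exactly the length travelled. The vertices and the chosen edges
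therefore form a forest, with one tree $T_s$ for each $s\in S$, and
$T_s\subset B(s,\ep)$.

Pass to the dual decomposition and erase, one at a time, the edges that
cross the forest. As a forest has no cycles, each of these edges has
different faces on its two sides when its turn comes. (Some edges are
never erased, since the boundary of a triangle is not contained in the
forest.) So move~(b) applies, and we are left with one face for each
$s\in S$, namely the union of the faces $P(v)$ with $v\in T_s$. Since
$P(v)\subset B(v,\ep)$, this face lies in $B(s,2\ep)$ and has diameter
at most $4\ep$.

\emph{Step 3: few edges.} Apply move~(c) as long as possible. This
leaves the faces unchanged. In the end either there is just one edge, or
all vertices have degree at least three. In the latter case the numbers
$n_0,n_1,n_2$ of vertices, edges and faces satisfy $3n_0\leq 2n_1$ and
$n_2\leq N$. By Euler's formula,
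$$\chi(X)=n_0-n_1+n_2\leq N-n_1/3,$$
which is the required bound on $n_1$.
\end{proof}

\section{Proof of Theorem~\ref{mai}}\label{S:proof}

We first compare the surfaces at a single scale.

\begin{lemma}\label{close}
Let $0<\ep\leq r_0$. Every infinite set of indices has an infinite
subset $J$ such that, for all $j,k\in J$, there is a homeomorphism
$h:F_j\to F_k$ with
$$d_M(x,h(x))\leq 9\ep\qquad\text{for all }x\in F_j.$$
\end{lemma}
\begin{proof}
By Corollary~\ref{sep} and Lemma~\ref{cut}, each $F_j$ has a cell
decomposition with faces of diameter at most $4\ep$, in which the number
of edges is bounded independently of $j$. Infinitely many of the given
indices thus have the same pattern. For these, pick a point $x_j^a$ in
the $a$-th face of $F_j$. There are finitely many values of $a$ and $M$
is compact, so on a further infinite subset $J$ we have
$d_M(x_j^a,x_k^a)\leq\ep$ for all $a$ and all $j,k\in J$.

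Let $h:F_j\to F_k$ be given by Lemma~\ref{pattern}. If $x$ is in the
$a$-th face of $F_j$, then $h(x)$ is in the $a$-th face of $F_k$, and
\[
d_M(x,h(x))\leq d_{F_j}(x,x_j^a)+d_M(x_j^a,x_k^a)+d_{F_k}(x_k^a,h(x))
\leq 9\ep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mai}]
Apply Lemma~\ref{close} successively with $\ep_k=2^{-k}r_0$ to get
infinite sets $J_1\supset J_2\supset\cdots$. Choose $j_1<j_2<\cdots$
with $j_k\in J_k$, and rename $F_{j_k}$ as $F_k$. Since both $j_k$ and
$j_{k+1}$ belong to $J_k$, there is a homeomorphism
$h_k:F_k\to F_{k+1}$ that moves each point by at most $9\ep_k$ in $M$.

Take any homeomorphism $\psi_1:F\to F_1$ and define
$\psi_{k+1}=h_k\circ\psi_k$. Then
$$\sup_{x\in F}d_M\bigl(\psi_k(x),\psi_{k+1}(x)\bigr)\leq 9r_02^{-k}.$$
The maps $i_k\circ\psi_k:F\to M$ are therefore uniformly Cauchy, and
converge uniformly to a continuous map $i$. Set
$\varphi_k=\psi_k^{-1}$.
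\end{proof}

\section{The limiting pseudo-metric}\label{S:metric}

One more use of the pigeonhole principle gives the first assertion of
Theorem~\ref{dim}.

\begin{lemma}\label{distort}
In Lemma~\ref{close} we may also require that
$$|d_{F_j}(x,y)-d_{F_k}(h(x),h(y))|\leq 17\ep
\qquad\text{for all }x,y\in F_j.$$
\end{lemma}
\begin{proof}
By Theorem~\ref{diam}, the numbers $d_{F_j}(x_j^a,x_j^b)$ lie in
$[0,D]$. Shrink $J$ to an infinite set on which, for each pair $a,b$,
they vary by at most $\ep$. If $x$ and $y$ lie in the $a$-th and $b$-th
faces, then $d_{F_j}(x,y)$ is within $8\ep$ of $d_{F_j}(x_j^a,x_j^b)$.
Likewise $d_{F_k}(h(x),h(y))$ is within $8\ep$ of
$d_{F_k}(x_k^a,x_k^b)$.
\end{proof}

Use such homeomorphisms in the proof of Theorem~\ref{mai}. The
continuous metrics $d_k(x,y)=d_{F_k}(\psi_k(x),\psi_k(y))$ then satisfy
$|d_{k+1}-d_k|\leq 17\ep_k$, so they converge uniformly to a continuous
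pseudo-metric $d$. Passing to the limit in
$d_M(\psi_k(x),\psi_k(y))\leq d_k(x,y)$ shows that $i$ is $1$-Lipschitz
for $d$.

\begin{remark}
A homeomorphism between closed smooth surfaces is a uniform limit of
diffeomorphisms~\cite{mu}. Replacing $\psi_k$ by a diffeomorphism within
$d_{F_k}$-distance $1/k$ of it changes neither limit. So the $\varphi_k$
can be taken to be diffeomorphisms, and $d_k$ is then the distance
function of the Riemannian metric $(i_k\circ\varphi_k^{-1})^*g$.
\end{remark}

\begin{remark}
The proofs apply equally to immersed surfaces, and to non-orientable
surfaces of a fixed topological type. Moreover, Sections~\ref{S:cut}
to~\ref{S:metric} use the bounds on area and mean curvature only through
the bound on the size of separated sets. Omitting all mention of $M$,
they show that a Gromov--Hausdorff precompact sequence of Riemannian
metrics on a closed surface has a subsequence whose distance functions,
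pulled back by suitable homeomorphisms, converge uniformly.
\end{remark}

\section{Dimension of the limit}\label{S:dim}

Let $\nu(\de)$ be the least number of open $d$-balls of radius $\de$
needed to cover $F$. The following lemma completes the proof of
Theorem~\ref{dim}.

\begin{lemma}
Let $c=r_0^2/(4C_0)$. For $0<\de\leq r_0$ we have
$$c\,\de^{-2}\leq\nu(\de)\leq 16A_0\,\de^{-2}.$$
The two-dimensional Hausdorff measure of $(F,d)$ is finite and positive.
\end{lemma}
\begin{proof}
A set that is $\de$-separated for $d$ is $\de/2$-separated for $d_j$
when $j$ is large. By Corollary~\ref{sep} it has at most $16A_0/\de^2$
points. The $\de$-balls about a maximal such set cover $F$. This proves
the upper bound, and hence the finiteness of the Hausdorff measure.

Next, take any cover of $F$ by open $d$-balls, with radii $t_a>0$. As
$d$ is continuous, these balls are open in $F$, so finitely many of them
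cover. For large $j$, the $d_j$-balls with the same centres and twice
the radii also cover. The upper bound of Lemma~\ref{monot} holds
trivially for $r>r_0$ as well, so
$$r_0^2\leq\Area(F_j)\leq 4C_0\sum_a t_a^2.$$
Thus $\sum_a t_a^2\geq c$, which gives the lower bound on $\nu(\de)$.
Finally, a set of diameter $t$ lies in an open ball of any radius
greater than $t$. Hence the squares of the diameters in any countable
cover of $(F,d)$ add up to at least $c$, and the Hausdorff measure is
positive.
\end{proof}

\end{document}
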